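# Simultaneous bootstrap inference for arbitrary regression designs: the sharp sparsity threshold $n^{1-2/m}\log n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zhang and Zhang proved that a Gaussian bootstrap gives valid simultaneous confidence regions for thresholded spectral regression estimators. They assume full column rank, deterministic tuning, more than four error moments, and a design in which no observation is influential. We relax all four assumptions. For errors with $m>2$ moments and $k$ retained coefficients, we construct a bootstrap that is consistent with no condition on leverage whenever $k=o(n^{1-2/m}\log n)$, even if no central limit theorem holds. The range is optimal, including the logarithm: beyond it, no procedure can consistently estimate the distribution of the maximum error.

## 1. Introduction

Consider $Y=X\beta+e$, where $X$ is a deterministic $n\times p$ matrix of rank $s$ and the errors are i.i.d. Let $X^+$ be the pseudoinverse of $X$, and let $(\lambda_j,\phi_j)$ be the nonzero eigenpairs of $XX^T$. A spectral estimator with tuning parameter $t$ and residual function $r_t$ is
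$$\hat\beta_t=X^+(\mathrm{Id}-R_t)Y,\qquad R_t=\sum_{j\le s}r_t(\lambda_j/n)\,\phi_j\phi_j^T. \tag{1}$$
Examples are ridge, spectral cut-off, Landweber and Nesterov regression. Debiasing replaces $r_t$ by $r_t^2$, so (1) also covers the debiased estimators. Hard thresholding of $\hat\beta_t$ gives $\hat\theta$. We want the distribution of $\|\hat\theta-\beta\|_\infty$.

### Previous results

Theorem 8 of Wang, Zhang and Zhang [WZZ] shows that a Gaussian wild bootstrap estimates this distribution consistently and has asymptotically exact coverage. Besides conditions on the spectrum and the signal, it requires $s=p$, deterministic tuning, and $m>4$ moments. It also requires their Assumption 6, under which each observation has polynomially small weight in each coefficient. They list rank-deficient designs and data-driven tuning as open directions.

Their theorem extends the ridge theory of Zhang and Politis [ZP22], which allows rank deficiency but has the same small-weight assumption. That work, its extension to dependent errors [ZP23], and the simultaneous theory for the debiased Lasso [ZC, DBZ] all rest on Gaussian approximation.

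The sharpest general Gaussian approximations without covariance restrictions are those of Chernozhukov, Chetverikov, Kato and Koike [CCKK]. They also need small summands. For a balanced one-way layout whose number $k$ of groups grows like a power of $n$, their bounds under $m$ moments tend to zero only if $k=o(n^{1-2/m})$.

Without a small-weight condition, Bickel and Freedman [BF] justify the residual bootstrap for one least-squares contrast when $p/n\to0$. Their result for the whole coefficient vector requires $p^2/n\to0$. Lopes [L] treats individual ridge contrasts.

The small-weight assumption cannot simply be deleted. Take $X=\sqrt n\,\mathrm{Id}$, Laplace errors, $R_t=0$, threshold $n^{-1/4}$, and let $\beta$ have $k=\lfloor n^{1/4}\rfloor$ entries equal to 1 and the rest 0. Then $\sqrt n\|\hat\theta-\beta\|_\infty\sim\sigma\log k/\sqrt2$ in probability. The corresponding Gaussian bootstrap quantile is $\sim\sigma\sqrt{2\log k}$, so the coverage tends to zero.

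### What is new

Put $k_*=n^{1-2/m}\log n$.

1. **Arbitrary leverage (Theorem 1).** A hybrid bootstrap is consistent for the maximum of polynomially many linear statistics of rank $k=o(k_*)$, whatever their weights. This range exceeds $\sqrt n$ for $m\ge4$, and its exponent tends to 1 as $m$ grows.
2. **Optimality (Theorem 3).** If $k\ne o(k_*)$, no procedure is uniformly consistent.
3. **Any rank and data-driven tuning (Theorem 2).** The result applies to thresholded spectral estimators and strictly contains [WZZ, Theorem 8]. After refitting, the regularization bias and the null-space component of $\beta$ need not be negligible.
4. **A sharp leverage condition.** The purely Gaussian bootstrap is valid if the maximal leverage is $o(n^{-2/m}\log n)$. Here $o$ cannot be replaced by $O$.

## 2. Results

All objects, including the error law, may depend on $n$. The letters $c,C$ denote positive constants independent of $n$, which may change from line to line. We assume throughout that $p\le n^C$ and:

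**(E)** The $e_l$ are i.i.d. with mean $0$, variance $\sigma^2\ge c$, and $\mathbb E|e_l|^m\le C$ for a fixed $m>2$.

One conclusion also uses:

**(S)** The errors have an absolutely continuous density $f$ whose score $\varrho=f'/f$ satisfies $\mathbb E\exp(u\varrho(e_1))\le \exp(Cu^2)$ for all $u\in\mathbb R$.

Condition (S) holds for normal errors and for laws with bounded score, such as Laplace, logistic and Student laws. It is preserved by adding an independent variable, because the new score is a conditional expectation of the old one.

We write $\mathbb P^*$ for probability given the data. The symbols $O_P$ and $o_P$ refer to the joint law of the data and the resampling variables. For a set $S$ of indices, $z_S$ is the vector $z$ with its entries outside $S$ set to zero.

### 2.1 The resampling scheme

Let $A$ be a deterministic $q\times n$ matrix with nonzero rows, $q\le n^C$, and rank at most $k$. Let $\tau_i$ be its row norms and put $\tau=\max_i\tau_i$. Let $\bar A=(a_{il})$ be $A$ with its rows normalized to unit vectors $a_i$, and put $\mu_l=\max_i|a_{il}|$.

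Let the columns of $U$ be an orthonormal basis of the row space of $A$, and let $u_1,\dots,u_n$ be the rows of $U$. Thus $\sum_lu_lu_l^T=\mathrm{Id}$, and $\|u_l\|^2$ is the leverage of observation $l$.

**The influential set.** For $S\subset\{1,\dots,n\}$ put $\Sigma_S=n^{-1}\mathrm{Id}+\sum_{l\notin S}u_lu_l^T$. Fix an integer $K$.

- Start with $S=\emptyset$. While some $l\notin S$ has $u_l^T\Sigma_S^{-1}u_l>\sqrt{k/n}$, add the first such $l$ to $S$. Call the final set $H_0$.
- Put $\Sigma=\Sigma_{H_0}$ and $h_l=u_l^T\Sigma^{-1}u_l$. Let $H_1$ consist of the $K$ indices outside $H_0$ with the largest $h_l$. Set $H=H_0\cup H_1$.

**The residual pool.** Let $\Pi$ be a deterministic orthogonal projector on $\mathbb R^n$ of rank at most $k$. Put $I=\{l:\Pi_{ll}\le2k/n\}$, so that $|I|\ge n/2$. Let $(\hat e_l)_{l\in I}$ be the entries of $(\mathrm{Id}-\Pi)Y$ on $I$, centred to have mean zero.

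**The bootstrap errors.** Independently of the data and of each other, draw a uniformly random injection $\pi:H\to I$ and a vector $g\sim N(0,\mathrm{Id})$. Set
$$e_l^*=\hat e_{\pi(l)}\quad(l\in H),\qquad e_l^*=\hat\sigma g_l\quad(l\notin H).$$
Mixing residual and Gaussian draws follows the prediction bootstrap of [ZP22], which resamples a bounded number of future errors. Here $|H|$ may be nearly of order $n$.

We use the scheme in two regimes. In both we assume $\hat\sigma-\sigma=O_P(n^{-c})$.

**Regime D (any design).** We have $k=o(k_*)$, $K=o(n)$, $k/k_*=o(K/n)$, and $\|(\mathrm{Id}-\Pi)X\beta\|_\infty=O(n^{-c})$.

**Regime G (Gaussian draws only).** We take $H_0=H_1=\emptyset$ instead, and assume one of
$$\text{(G1)}\ \ \sum_l\mu_l^m=O(n^{-c}),\qquad\qquad\text{(G2)}\ \ \max_l\|u_l\|^2=o(n^{-2/m}\log n).$$

In regime D one can always take $K=\lceil n\sqrt{k/k_*}\rceil$. If $k=o(n^{1-2/m})$, then $K=\lceil n/\log n\rceil$ works, and the scheme does not use $m$.

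One can also take $\hat\sigma=\|(\mathrm{Id}-\Pi)Y\|_2/\sqrt n$ in regime D. Indeed, $\mathbb E\|\Pi e\|_2^2\le k\sigma^2$, and the von Bahr–Esseen inequality with exponent $\min(m/2,2)$ gives
$$\|e\|_2/\sqrt n-\sigma=O_P(n^{-c}). \tag{2}$$

**Theorem 1.** Assume regime D or G. Let $T$ be a function of the data, and let $T^*$ be a function of the data and $e^*$. Suppose that, with probability tending to one,
$$T=\|Ae+\delta\|_\infty,\qquad T^*=\|Ae^*+\delta^*\|_\infty,$$
where $\max_i(|\delta_i|+|\delta_i^*|)/\tau_i=o_P((\log n)^{-1/2})$. Put $F(x)=\mathbb P(T\le x)$ and $F^*(x)=\mathbb P^*(T^*\le x)$. Let $c^*$ be the $(1-\alpha)$-quantile of $F^*$, for a fixed $\alpha\in(0,1)$.

**(a)** For every $\varepsilon>0$, with probability tending to one,
$$F(x-\varepsilon\tau)-\varepsilon\le F^*(x)\le F(x+\varepsilon\tau)+\varepsilon\quad\text{for all }x. \tag{3}$$
Consequently,
$$\limsup\mathbb P(T\le c^*-\varepsilon\tau)\le1-\alpha\le\liminf\mathbb P(T\le c^*+\varepsilon\tau).$$

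**(b)** In regime G, and in regime D under (S),
$$\sup_x|F^*(x)-F(x)|=o_P(1),\qquad\mathbb P(T\le c^*)\to1-\alpha.$$

Both parts remain true if $F^*$ is replaced by the empirical distribution of a diverging number of bootstrap draws.

Since $\sigma\tau$ is the largest standard error, the correction in (a) is an arbitrarily small fraction of one standard error.

Some smoothness is needed for (b) in regime D. Suppose $A$ and $\Pi$ select the first coordinate and the errors are random signs. Then $\|Ae\|_\infty\equiv1$, while centring the residuals puts about half the mass of $\|Ae^*\|_\infty$ below 1.

### 2.2 Spectral estimators

Let $\hat t$ be any data-dependent element of a deterministic set of at most $n^C$ tuning values. This set may mix different algorithms. Let $\hat b>0$ be any data-dependent threshold, and put
$$\hat N=\{j:|\hat\beta_{\hat t,j}|>\hat b\},\qquad\hat\theta=(\hat\beta_{\hat t})_{\hat N}.$$
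Generate $e^*$ using the rows of $X^+$ indexed by $\hat N$ and the projector onto the span of the selected columns of $X$. Let $\hat\theta^*$ be the result of thresholding
$$\hat\beta^*=X^+(\mathrm{Id}-R_{\hat t})(X\hat\theta+e^*)+(\mathrm{Id}-X^+X)\hat\theta$$
at $\hat b$. The last term is the null-space correction of [ZP22]. If $s=p$ and $H=\emptyset$, and $\hat\sigma=\|Y-X\hat\theta\|_2/\sqrt n$, this is exactly Algorithm 1 of [WZZ].

Let $N$ be a deterministic set of $k\ge1$ indices, and let $\tau_j$ be the norm of row $j$ of $X^+$. Write
$$\tau_{\max}=\max_{j\le p}\tau_j,\quad\tau_{\min}=\min_{j\in N}\tau_j>0,\quad\beta_\perp=(\mathrm{Id}-X^+X)\beta,\quad\Lambda=s^{1/m}\log n.$$
Matrix norms are operator norms. We assume:

- **(R1)** $\|R_{\hat t}X\|\,\|\beta\|_2+\|R_{\hat t}\|\Lambda=o_P((\log n)^{-1/2})$.
- **(R2)** $\|\beta_{N^c}\|_\infty+\|\beta_\perp\|_\infty=o(\tau_{\min}(\log n)^{-1/2})$.
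- **(R3)** $\tau_{\max}\Lambda/\hat b=o_P(1)$, and $\mathbb P(\hat b\le c_b\min_{j\in N}|\beta_j|)\to1$ for a constant $c_b<1$.

**Theorem 2.** Let $A$ consist of the rows of $X^+$ indexed by $N$, and let $\Pi$ project onto the span of the corresponding columns of $X$. Assume (R1)–(R3) and regime D or G. Then the conclusions of Theorem 1 hold for $T=\|\hat\theta-\beta\|_\infty$ and $T^*=\|\hat\theta^*-\hat\theta\|_\infty$.

**Corollary 1.** Assume the hypotheses of [WZZ, Theorem 8] except $s=p$. Its conclusions hold for the procedure above, with $H=\emptyset$ and $\hat\sigma=\|Y-X\hat\theta\|_2/\sqrt n$. They remain true for every data-driven parameter from a polynomial-size grid that uniformly obeys their Assumption 2, and every data-driven threshold in $[cb_n,b_n]$, where $b_n$ is their threshold.

Conditions (R1) and (R2) make the bias negligible. They can be dropped if the selected model is refitted.

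**Corollary 2.** Let $\beta$ have support $N$ of size $k=o(k_*)$, and let the submatrix $X_N$ have full column rank. Let $\hat N$ be any selector with $\mathbb P(\hat N=N)\to1$, and let $\check\beta$ be least squares on $\hat N$. Then Theorem 1 applies in regime D, with $A=X_N^+$ and $\Pi=X_NX_N^+$, to
$$T=\|\check\beta-\beta\|_\infty,\qquad T^*=\|X_{\hat N}^+e^*\|_\infty.$$
Spectral thresholding is such a selector if, for some $\omega_n\to\infty$, with probability tending to one,
$$\max_{j\notin N}|\beta_{\hat t,j}|+\omega_n\Lambda v_{\hat t}\le\hat b<\min_{j\in N}|\beta_{\hat t,j}|-\omega_n\Lambda v_{\hat t}.$$
Here $\beta_t=\mathbb E\hat\beta_t$, and $v_t$ is the largest row norm of $X^+(\mathrm{Id}-R_t)$.

For example, let $X=\sqrt{n/2}\,[\mathrm{Id},Q]$ with $Q$ orthogonal and $\max|Q_{ij}|=O(n^{-1/2})$. Let $\beta$ have $k=o(\min(\sqrt n,k_*))$ nonzero entries, all $\pm1$. Then, in the maximum norm,
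$$\beta_t=(1-r_t(1))(\beta/2+o(1)),\qquad v_t=|1-r_t(1)|/\sqrt{2n}.$$
So $\hat b=\|\hat\beta_{\hat t}\|_\infty/2$ works for every tuning rule with $r_{\hat t}(1)\ne1$. Here $p=2n$, $\|\beta_\perp\|_\infty\to1/2$, and Assumption 6 of [WZZ] fails.

### 2.3 Optimality

**Theorem 3.** Let $k\le n$ and $\limsup k/k_*>0$. There are designs with $p=k$ and $X^TX=n\,\mathrm{Id}$, and two sequences of error laws satisfying (E) and (S), with the following property. For $\beta=(1,\dots,1)^T$ and $T=\|X^+Y-\beta\|_\infty$, no data-based distribution function $F^*$ satisfies conclusion (3) under both sequences.

This example satisfies (R1)–(R3) with $R_t=0$ and $\hat b=1/2$, so the obstruction applies to Theorem 2 as well. Its leverages are at most $2k/n$. Taking $k\asymp k_*$ therefore shows that (G2) is sharp.

**Scope.** As in [WZZ], the errors are i.i.d. and the regression results need separated coefficients. The debiased Lasso results [ZC, DBZ] need no such separation. Theorem 3 concerns consistent estimation of the distribution, and does not exclude conservative confidence regions.

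## 3. Tools

A *polynomial family* is a deterministic set of at most $n^C$ unit vectors in $\mathbb R^n$. We use two known facts.

**Bernstein's inequality.** Let the $z_l$ be independent and centred. Suppose $\operatorname{Var}\langle w,z\rangle\le v^2$ and $|w_lz_l|\le\eta$ for all $l$ and all $w$ in a polynomial family. Then
$$\max_w|\langle w,z\rangle|=O_P(v\sqrt{\log n}+\eta\log n). \tag{4}$$
For Gaussian $z$ the bound is $O_P(v\sqrt{\log n})$, with no boundedness assumption.

**Central limit theorem [CCK, Proposition 2.1].** Consider a sum of $n$ independent centred vectors in $\mathbb R^q$ with entries bounded by $\eta$. Suppose each coordinate of the sum has variance 1. Then its rectangle probabilities differ from those of the centred Gaussian vector with the same covariance by at most
$$C(\eta^2\log^7(qn))^{1/6}. \tag{5}$$

**Lemma 1.** Let the $z_l$ be independent and centred, with $\mathbb E|z_l|^m\le C$. For a polynomial family contained in a subspace of dimension at most $d$,
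$$\max_w|\langle w,z\rangle|=O_P(d^{1/m}\log n).$$

*Proof.* Let $p_l^2$ be the diagonal entries of the projector onto the subspace, with $p_l\ge0$. Then $|w_l|\le p_l\le1$ and $\sum_lp_l^m\le d$. Put $B=Dd^{1/m}$ with $D\ge1$.

The probability that $p_l|z_l|>B$ for some $l$ is at most $CD^{-m}$. Replace $z_l$ by $z_l1\{p_l|z_l|\le B\}$. The mean of $\langle w,z\rangle$ is then at most $CB^{1-m}\sum_lp_l^m\le CB$ in absolute value. Apply (4) to the centred truncated variables with $\eta=2B$, and take $D$ large. ∎

The next lemma extends Nazarov's Gaussian inequality [N]. It combines his disjoint prisms with an integration by parts.

**Lemma 2.** Let $\xi$ have independent coordinates, each satisfying (S) with a common constant. For all $y\in\mathbb R^q$ and $\varepsilon>0$,
$$\mathbb P(\bar A\xi\le y+\varepsilon)-\mathbb P(\bar A\xi\le y)\le C\varepsilon\sqrt{\log n},$$
where inequalities are coordinatewise.

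*Proof.* We show that $Z=\max_i(\langle a_i,\xi\rangle-y_i)$ has density at most $C\sqrt{\log n}$. This property passes to weak limits. After adding a small Gaussian vector, we may therefore assume that the joint density $f$ of $\xi$ is smooth and positive, with integrable gradient. We may also assume that the $a_i$ are distinct, keeping the smallest $y_i$ among duplicates. Ties in the maximum then have probability zero.

Fix $x$. Let $F_i$ be the set of $z$ with $\langle a_i,z\rangle-y_i=x$ and $\langle a_j,z\rangle-y_j<x$ for all $j\ne i$. By Fubini's theorem, a density of $Z$ at $x$ is $\sum_i\int_{F_i}f$, with integrals taken against surface measure.

The prisms $P_i=F_i+(0,\infty)a_i$ are disjoint. Indeed, for $z\in F_i$ and $v>0$, the nearest point to $z+va_i$ in the polyhedron $\{z':\bar Az'\le y+x\}$ is $z$, and the $F_i$ are disjoint.

For almost every $z\in F_i$ we have $f(z)=-\int_0^\infty\langle a_i,\nabla f(z+va_i)\rangle\,dv$. Hence
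$$\sum_i\int_{F_i}f\le\sum_i\int_{P_i}|\langle a_i,\nabla f\rangle|\le\mathbb E\max_i|\langle a_i,\nabla\log f(\xi)\rangle|.$$
By independence and (S), each variable in the last maximum is sub-Gaussian with a bounded constant. The expectation is therefore at most $C\sqrt{\log(2q)}$. ∎

## 4. Replacing the errors outside $H$ by Gaussians

For random vectors in $\mathbb R^q$, write $Z\simeq Z'$ if, for some $c>0$,
$$\sup_y\,[\mathbb P(Z\le y)-\mathbb P(Z'\le y+n^{-c})]\le o(1),$$
and the same holds with $Z$ and $Z'$ exchanged.

This relation is transitive. By conditioning, it is preserved when an independent vector is added to both sides. It holds if $\|Z-Z'\|_\infty=O_P(n^{-c})$, and it holds if the total variation distance tends to zero.

**Lemma 3.** Let $S$ be a deterministic set. Let the cutoffs $B_l$ satisfy $B_l\ge n^c$ and $\mu_lB_l\le n^{-c}$ for $l\in S$. Let $J_l$ be $e_l1\{|e_l|>B_l\}$ minus its mean. Then
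$$\bar Ae_S\simeq\bar A(\sigma g_S+J_S).$$

*Proof.* Put $x_l=e_l$ if $|e_l|\le B_l$. Otherwise let $x_l$ be a fresh draw from the law of $e_l$ given $|e_l|\le B_l$. Then $x$ is independent of $J$.

Let $\tilde x_l$ and $z_l$ be the centred versions of $x_l$ and $x_l1\{|e_l|>B_l\}$. Then
$$e_l=\tilde x_l+J_l-z_l,\qquad|z_l|\le2B_l,\qquad\mathbb Ez_l^2+\mathbb EJ_l^2\le CB_l^{2-m}.$$
By (4), $\|\bar Az_S\|_\infty=O_P(n^{-c'})$ for some $c'>0$. The same display shows that the standard deviation $\sigma_l$ of $x_l$ satisfies $|\sigma_l-\sigma|\le CB_l^{1-m/2}$. Hence $\bar A(\sigma_lg_l)_S\simeq\sigma\bar Ag_S$.

It remains to prove $\bar A\tilde x_S\simeq\bar A(\sigma_lg_l)_S$. The summands on the left are bounded by $\eta=2n^{-c}$. By (4), the coordinates of variance at most $\eta$ are uniformly $O_P(\sqrt\eta\log n)$ in both vectors, so we may replace them by zero. After standardization, the other coordinates have summands bounded by $\sqrt\eta$, and (5) applies. Adding the independent vector $\bar AJ_S$ finishes the proof. ∎

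Write $L=H^c$.

**Proposition 4.** In both regimes, $|H|=o(n)$ and $\bar Ae\simeq\bar A(e_H+\sigma g_L)$.

*Proof under (G1).* Choose $c$ so that $\sum_l\mu_l^m\le n^{-2mc}$ for large $n$. Ignore the zero columns, and apply Lemma 3 with $B_l=n^{-c}/\mu_l\ge n^c$.

The probability that some $|e_l|$ exceeds $B_l$ is at most $Cn^{-mc}$. Outside this event,
$$\|\bar AJ\|_\infty\le C\sum_l\mu_lB_l^{1-m}=Cn^{(m-1)c}\sum_l\mu_l^m\le Cn^{-c}.$$
Thus $\bar Ae\simeq\sigma\bar Ag$.

*Proof under (G2) or D.* Here a single term $a_{il}e_l$ with $l\in L$ need not be small. We will show that the Gaussian part hides the large terms in total variation.

**Step 1: leverage bounds.** In regime D, adding $l$ to $S$ multiplies $\det\Sigma_S$ by
$$1-u_l^T\Sigma_S^{-1}u_l\le \exp(-\sqrt{k/n}).$$
All eigenvalues of $\Sigma_S$ lie in $[1/n,1+1/n]$. Hence $|H_0|\le\sqrt{kn}\log(n+1)=o(n)$, and so $|H|=o(n)$. Also $\sum_{l\notin H_0}h_l\le k$, which gives $h_l\le k/K$ on $L$.

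Under (G2) we have $h_l\le\|u_l\|^2$. In both cases, therefore, for large $n$,
$$\max_{l\notin H_0}h_l\le n^{-1/m}\sqrt{\log n},\qquad h_*:=\max_{l\in L}h_l=o(n^{-2/m}\log n). \tag{6}$$
Write $\bar A=WU^T$, where $W$ has unit rows. Then $\mu_l^2\le\|u_l\|^2\le2h_l$.

**Step 2: reduction.** Put $S=H_0^c$. By (6), $\mu_l\le n^{-1/(3m)}$ on $S$ for large $n$. So Lemma 3 applies to every subset of $S$, with the common cutoff $B=n^{1/(6m)}$.

It suffices to prove
$$\bar A(\sigma g_S+J_L)\simeq\sigma\bar Ag_S. \tag{7}$$
Indeed, Lemma 3 on $S$, then (7), then Lemma 3 on $H_1$ give
$$\begin{aligned}\bar Ae&\simeq\bar A(e_{H_0}+J_{H_1}+\sigma g_S+J_L)\\&\simeq\bar A(e_{H_0}+J_{H_1}+\sigma g_S)\simeq\bar A(e_H+\sigma g_L).\end{aligned}$$

**Step 3: only the largest errors matter.** Put $\gamma=(m-2)/(4m)\in(0,1/4)$ and $B'=n^{(1-\gamma)/m}$.

The centred versions of $e_l1\{B<|e_l|\le B'\}$ have variance at most $CB^{2-m}$. On $L$ we have $\mu_lB'\le Cn^{-\gamma/m}\sqrt{\log n}$. By (4), their contribution to $\bar AJ_L$ is $O_P(n^{-c})$. The means of $e_l1\{|e_l|>B'\}$ contribute at most $C\sqrt n(B')^{1-m}\le Cn^{-\gamma}$. Hence, in the maximum norm,
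$$\bar AJ_L=WV+O_P(n^{-c}),\qquad V=\sum_{l\in L:\,|e_l|>B'}e_lu_l.$$

Let $g'$ be an independent standard normal vector, and put
$$\Gamma=\sigma\sum_{l\in S}g_lu_l+\sigma n^{-1/2}g'\sim N(0,\sigma^2\Sigma).$$
Then $\|W\Gamma-\sigma\bar Ag_S\|_\infty=O_P(\sqrt{(\log n)/n})$. So (7) follows if $\mathrm{TV}(\Gamma+V,\Gamma)\to0$.

**Step 4: the Gaussian hides these errors.** By (6), we can choose $\omega\to\infty$ with $\omega\le\log n$ such that $B''=\omega n^{1/m}$ satisfies $(B'')^2h_*=o(\log n)$.

Let $\nu$ be the number of terms in $V$. Since $\mathbb E\nu\le Cn^\gamma$, with probability tending to one we have $\nu\le n^{3\gamma/2}$ and all these errors are at most $B''$ in absolute value.

List them in random order, and condition on $\nu$ and their values $y_1,\dots,y_\nu$. Their positions form a uniform sample without replacement from $L$. We may replace the positions by independent uniform indices $l_1,\dots,l_\nu$ at a total variation cost of at most $\nu^2/|L|=o(1)$. Convolution does not increase total variation, so
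$$\mathrm{TV}\Big(\Gamma+\sum_jy_ju_{l_j},\Gamma\Big)\le\sum_j\mathrm{TV}(\Gamma+y_ju_{l_j},\Gamma). \tag{8}$$

We bound each term by the second-moment method used in signal detection [IS]. Put $\kappa=y_j^2/\sigma^2$ and $Q_{ll'}=u_l^T\Sigma^{-1}u_{l'}$ for $l,l'\in L$. The chi-square divergence of the mixture $\Gamma+y_ju_{l_j}$ from $\Gamma$ is
$$\chi^2=|L|^{-2}\sum_{l,l'\in L}\big(\exp(\kappa Q_{ll'})-1\big).$$
Since $\sum_{l\in L}u_lu_l^T\preceq\Sigma$, we have $0\preceq Q\preceq\mathrm{Id}$. It follows that
$$|Q_{ll'}|\le h_*,\qquad\sum_{l,l'}Q_{ll'}\le|L|,\qquad\sum_{l,l'}Q_{ll'}^2\le\operatorname{tr}Q\le|L|h_*.$$
Now use $\exp(x)-1\le x+x^2\exp|x|$, together with $\kappa\le n^{2/m+o(1)}$ and $\kappa h_*=o(\log n)$. This gives
$$\chi^2\le\frac{\kappa}{|L|}\big(1+\kappa h_*\exp(\kappa h_*)\big)\le n^{-4\gamma+o(1)}.$$
Since $\mathrm{TV}\le\sqrt{\chi^2}$, the sum in (8) is at most $n^{3\gamma/2-2\gamma+o(1)}\to0$. ∎

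## 5. Proof of Theorem 1

Define $\xi_l=e_{\pi(l)}$ for $l\in H$ and $\xi_l=\sigma g_l$ for $l\in L$. Unconditionally, $\xi$ has the law of $e_H+\sigma g_L$.

Let $\bar e$ be the mean of the errors over $I$, with $\bar e=0$ in regime G. Then
$$|\bar e|\sqrt{|H|}=O_P(\sqrt{|H|/n})=o_P(1). \tag{9}$$

**Lemma 5.** We have $e^*=\xi-\bar e\mathbf 1_H+\Delta$, where $\max_w|\langle w,\Delta\rangle|=O_P(n^{-c})$ for every polynomial family.

*Proof.* On $L$ we have $\Delta_l=(\hat\sigma-\sigma)g_l$, and the Gaussian form of (4) applies. This settles regime G.

On $H$ we have $\Delta_l=d_{\pi(l)}$, where $d$ is $(\mathrm{Id}-\Pi)X\beta-\Pi e$, restricted to $I$ and centred. For $l\in I$, row $l$ of $\Pi$ has norm at most $\sqrt{2k/n}$ and lies in the range of $\Pi$. Lemma 1 gives
$$\max_{l\in I}|(\Pi e)_l|=O_P(\sqrt{k/n}\,k^{1/m}\log n)=O_P(n^{-2/m^2}\log^2n).$$
Thus $\|d\|_\infty=O_P(n^{-c})$.

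Condition on the data and label $H$ as $\{1,\dots,|H|\}$. Since $d$ sums to zero, the expectation of $\sum_{l\in H}w_ld_{\pi(l)}$ given $\pi(1),\dots,\pi(j)$ is
$$\sum_{l\le j}(w_l-b_j)d_{\pi(l)},\qquad b_j=\frac{\sum_{j<i\le|H|}w_i}{|I|-j}.$$
This martingale starts at zero, and its $j$th increment is bounded by $2\|d\|_\infty|w_j-b_j|$. For large $n$,
$$\sum_j(w_j-b_j)^2\le2+\frac{2|H|^2}{(|I|-|H|)^2}\le4.$$
Azuma's inequality and a union bound give $\max_w|\langle w,\Delta_H\rangle|=O_P(\|d\|_\infty\sqrt{\log n})$. ∎

The next lemma uses Hoeffding's block representation of $U$-statistics, as in subsampling theory [PR].

**Lemma 6.** Let $(C_x)_{x\in\mathbb R}$ be deterministic closed subsets of $\mathbb R^n$. Suppose $\{x:z\in C_x\}$ is a closed interval for every $z$, possibly empty or unbounded. Then
$$\sup_x|\mathbb P^*(\xi\in C_x)-\mathbb P(\xi\in C_x)|=o_P(1).$$

*Proof.* If $H=\emptyset$, the difference is zero. Otherwise put $b=\lfloor|I|/|H|\rfloor\to\infty$. Cut a uniformly random ordering of $I$ into $b$ disjoint blocks of length $|H|$. Use these blocks and independent Gaussian vectors to form $\xi^{(1)},\dots,\xi^{(b)}$.

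Given the data, each $\xi^{(j)}$ has the conditional law of $\xi$. Unconditionally they are i.i.d. By Jensen's inequality, the expectation of the supremum in the lemma is at most
$$\mathbb E\sup_x\Big|\frac1b\sum_j1\{\xi^{(j)}\in C_x\}-\mathbb P(\xi\in C_x)\Big|.$$
The indicator of an interval $[v,v']$ is $1\{v\le x\}-1\{v'<x\}$, where we take $v=v'=+\infty$ for the empty interval. The Dvoretzky–Kiefer–Wolfowitz inequality, applied to each endpoint, bounds the display by $C/\sqrt b$. ∎

We now prove the theorem. Append the rows of $-A$ to $A$, and extend $\delta$ and $\delta^*$ accordingly. This changes neither the statistics nor the scheme. Put $y(x)=(x/\tau_i)_i$, so that $\|Az\|_\infty\le x$ is equivalent to $\bar Az\le y(x)$. Define
$$\Phi(y)=\mathbb P(\bar A\xi\le y),\qquad F_0(x)=\Phi(y(x)).$$

By the hypotheses and Lemma 5, we can choose a deterministic $\varepsilon_n=o((\log n)^{-1/2})$ with $\varepsilon_n\ge1/\log n$ such that
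$$\max_i(|\delta_i|+|\delta_i^*|)/\tau_i+\|\bar A\Delta\|_\infty\le\varepsilon_n$$
with probability tending to one. Proposition 4 gives, uniformly in $x$,
$$\Phi(y(x)-2\varepsilon_n)-o(1)\le F(x)\le\Phi(y(x)+2\varepsilon_n)+o(1). \tag{10}$$

An event of joint probability $o(1)$ has conditional probability $o_P(1)$. Therefore, with $\Psi(y)=\mathbb P^*(\bar A(\xi-\bar e\mathbf 1_H)\le y)$, we have uniformly in $x$
$$\Psi(y(x)-\varepsilon_n)-o_P(1)\le F^*(x)\le\Psi(y(x)+\varepsilon_n)+o_P(1). \tag{11}$$

**Part (a).** By (9), $\|\bar e\bar A\mathbf 1_H\|_\infty=o_P(1)$. For $\varepsilon>0$ we also have
$$y(x-\varepsilon\tau)\le y(x)-\varepsilon,\qquad y(x)+\varepsilon\le y(x+\varepsilon\tau).$$
Apply Lemma 6 with $C_x=\{z:\|Az\|_\infty\le x\}$. Then (10) and (11) show that, for each fixed $\varepsilon>0$, both $F(x)$ and $F^*(x)$ lie between $F_0(x-\varepsilon\tau/2)-o_P(1)$ and $F_0(x+\varepsilon\tau/2)+o_P(1)$, uniformly in $x$. This proves (3).

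Now use (3) with $\varepsilon'<\varepsilon$. With probability tending to one,
$$F(c^*+\varepsilon\tau)\ge1-\alpha-\varepsilon',\qquad F(c^*-\varepsilon\tau)<1-\alpha+\varepsilon'.$$
The first inequality places $c^*+\varepsilon\tau$ at or above the $(1-\alpha-\varepsilon')$-quantile of $F$. By the second, $T\le c^*-\varepsilon\tau$ implies $F(T)<1-\alpha+\varepsilon'$, an event of probability at most $1-\alpha+\varepsilon'$. Letting $\varepsilon'\to0$ gives both coverage bounds.

**Part (b).** Lemma 2 now applies to $\xi$. So (10) gives $\sup_x|F(x)-F_0(x)|\to0$, and $F_0$ is continuous.

In regime D, integrating the derivative of the density of $\xi$ along $\mathbf 1_H$ gives, for every real $v$,
$$\mathrm{TV}(\xi-v\mathbf 1_H,\xi)\le\frac{|v|}2\,\mathbb E\Big|\sum_{l\in H}\varrho(e_l)\Big|\le C|v|\sqrt{|H|}. \tag{12}$$
In regime G this is trivial.

For any deterministic sequence $y$, apply Lemma 6 to the sets $C_v=\{z:\bar A(z-v\mathbf 1_H)\le y\}$ and evaluate at $v=\bar e$. With (9) and (12), this gives $\Psi(y)=\Phi(y)+o_P(1)$. By (11) and Lemma 2,
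$$F^*(x_n)-F_0(x_n)=o_P(1)$$
for every deterministic sequence $x_n$.

Apply this at the $j/D$-quantiles of $F_0$, for $1\le j<D$. Monotonicity gives $\sup_x|F^*(x)-F_0(x)|\le1/D+o_P(1)$. Since $D$ is arbitrary, the first claim follows.

For each small $\varepsilon>0$, the quantile $c^*$ therefore lies between the $(1-\alpha\mp\varepsilon)$-quantiles of $F_0$ with probability tending to one. This gives exact coverage.

Finally, by the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical distribution of a diverging number of draws is uniformly within $o_P(1)$ of $F^*$. The same quantile arguments apply to it. ∎

## 6. Proofs for the regression estimators

**Proof of Theorem 2.** From (1),
$$\hat\beta_t-\beta=X^+e-X^+R_tX\beta-X^+R_te-\beta_\perp. \tag{13}$$
Row $j$ of $X^+$ and row $j$ of $X^+R_t$ lie in the column space of $X$. Their norms are $\tau_j$ and at most $\tau_j\|R_t\|$. Apply Lemma 1 to all these nonzero rows, normalized. There is a random $M=O_P(\Lambda)$ such that, simultaneously for all $j$ and $t$,
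$$|(X^+e)_j|\le M\tau_j,\qquad|(X^+R_te)_j|\le M\tau_j\|R_t\|. \tag{14}$$
Also $|(X^+R_tX\beta)_j|\le\tau_j\|R_tX\|\,\|\beta\|_2$.

Take $t=\hat t$. Conditions (R1)–(R3) give $\|\hat\beta_{\hat t}-\beta\|_\infty=o_P(\hat b)$ and $\|\beta_{N^c}\|_\infty=o_P(\hat b)$. Hence, with probability tending to one,
$$\hat N=N,\qquad\|\hat\theta\|_2\le2\|\beta\|_2,\qquad\min_{j\in N}|\hat\theta_j|\ge\tfrac12(1+c_b^{-1})\hat b. \tag{15}$$

On this event, $T=\max(\|Ae+\delta'\|_\infty,\|\beta_{N^c}\|_\infty)$, where $\max_{j\in N}|\delta'_j|/\tau_j=o_P((\log n)^{-1/2})$. Move the largest coordinate of $Ae+\delta'$ outward by at most $\|\beta_{N^c}\|_\infty$ to absorb the second term. By (R2), $T$ then has the form required in Theorem 1.

On the event (15), the algorithm uses the deterministic $A$ and $\Pi$ of the theorem. We may therefore analyse the $e^*$ built from them. We have
$$\hat\beta^*-\hat\theta=X^+e^*-X^+R_{\hat t}X\hat\theta-X^+R_{\hat t}e^*.$$
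The bounds (14) also hold for $e^*$. This follows from Lemma 5, (9), and Lemma 1 applied to $\xi$.

By (R1) and (15), the last two terms are $o_P(\tau_j(\log n)^{-1/2})$ in coordinate $j$, uniformly in $j$. In particular, $\|\hat\beta^*-\hat\theta\|_\infty=o_P(\hat b)$. So the bootstrap also selects $N$ with probability tending to one, and $T^*$ has the required form. Theorem 1 applies. ∎

**Proof of Corollary 1.** In this proof $\eta,\delta,d,\alpha_\beta,\alpha_p,\alpha_\sigma,v_b$ denote the exponents of [WZZ], and $N=\{j:|\beta_j|>b_n\}$. For both the ordinary and the debiased estimators, their assumptions give
$$cn^{2\eta}\le\lambda_j\le Cn,\qquad|r_t(\lambda_j/n)|\le C(n^{2\eta-\delta}/\lambda_j)^d,\qquad d>\tfrac12,$$
$$\|\beta\|_2=O(n^{\alpha_\beta}),\qquad d\delta>\eta+\alpha_\beta,$$
$$p=O(n^{\alpha_p}),\qquad b_n\asymp n^{-v_b},\qquad v_b+\alpha_p/m<\eta.$$
It follows that
$$\|R_t\|=O(n^{-d\delta}),\quad\|R_tX\|=O(n^{\eta-d\delta}),\quad\tau_{\max}=O(n^{-\eta}),\quad\Lambda=o(n^{\eta-v_b}).$$
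With their separation condition $\min_{j\in N}|\beta_j|\ge b_n/c_b$, this gives (R1) and (R3).

Let $R$ be the debiased residual matrix at their deterministic parameter, and let $w_j$ be row $j$ of $X^+(\mathrm{Id}-R)$. Then $\|w_j\|\sim\tau_j$ uniformly in $j$. Their standardized weights are $a'_{jl}=w_{jl}/(\|w_j\|^2+1/n)^{1/2}$.

Their nondegeneracy condition $\sum_l(a'_{jl})^2\ge c$ yields $\tau_j\ge cn^{-1/2}$. Their Assumption 5(b) makes both norms in (R2) equal to $o((n\log n)^{-1/2})$. So (R2) holds.

Put $\mu'_l=\max_j|a'_{jl}|$. Since $|(X^+R)_{jl}|\le\tau_j\|R\|\sqrt{(XX^+)_{ll}}$, we get
$$\sum_l\mu_l^m\le C\sum_l(\mu'_l)^m+C\|R\|^ms.$$
The last term is $O(n^{-c})$. Under their Assumption 6(A), $\sum_l(\mu'_l)^m=O(n^{1-m/3})$. Under 6(B), this sum is at most $p\max_l(\mu'_l)^{m-2}=O(n^{(3-m)\alpha_\sigma})$. They assume $m>4$, so (G1) holds in both cases.

It remains to check $\hat\sigma$, which was not used in (13)–(15). Their Assumption 5(a) gives $k=O(n^{2\eta-2\alpha_\sigma})$ and $\|\beta_{N^c}\|_2^2\le b_n\|\beta_{N^c}\|_1=O(n^{-\alpha_\sigma})$. By (13)–(15),
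$$\|\hat\theta-\beta\|_2=O_P(\sqrt k\,\tau_{\max})+\|\beta_{N^c}\|_2=O_P(n^{-\alpha_\sigma/2}).$$
Together with $\|X\|\le C\sqrt n$ and (2), this gives $\hat\sigma-\sigma=O_P(n^{-c})$. Theorem 2 applies in regime G. ∎

**Proof of Corollary 2.** We have $(\mathrm{Id}-\Pi)X\beta=0$. On the event $\hat N=N$, we have $T=\|Ae\|_\infty$ and $T^*=\|Ae^*\|_\infty$. So Theorem 1 applies.

Lemma 1 gives $\|\hat\beta_t-\beta_t\|_\infty\le Mv_t$ simultaneously for all $t$, with $M=O_P(\Lambda)$. This proves the selection statement. ∎

## 7. Proof of Theorem 3

Pass to a subsequence along which $k\ge c_0k_*$ for some $c_0>0$. Put $b=\lfloor n/k\rfloor$, so that $kb\ge n/2$. Choose $k$ disjoint blocks of $b$ observations. Let column $j$ of $X$ be $\sqrt{n/b}$ times the indicator of block $j$. Then $X^TX=n\,\mathrm{Id}$, $\tau=n^{-1/2}$, and
$$T/\tau=\max_{j\le k}\Big|b^{-1/2}\sum_{l\in\text{block }j}e_l\Big|.$$

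Fix $\eta\in(0,1/2]$ with $\eta^{-1/m}\sqrt{c_0}\ge6$, and put $M=(n/\eta)^{1/m}$. Let the $z_l$ be independent standard normal variables. The two error laws are as follows.

- Under $\mathbb P_0$, $e_l=z_l$.
- Under $\mathbb P_1$, $e_l=z_l+M\zeta_l$. The $\zeta_l$ are independent of each other and of $z$. They equal $\pm1$ with probability $\eta/(2n)$ each, and $0$ otherwise.

Since $\mathbb E|M\zeta_l|^m=1$, both laws satisfy (E) and (S). Under $\mathbb P_1$, all the $\zeta_l$ vanish with probability at least $1-\eta$. Therefore
$$\mathbb P_1(E)\ge(1-\eta)\mathbb P_0(E) \tag{16}$$
for every event $E$ determined by the data and any independent randomization.

Put $x_n=\tau\sqrt{\log n}$. A Gaussian union bound gives $\mathbb P_0(T\le2x_n)\to1$.

Under $\mathbb P_1$, exactly one $\zeta_l$ in the union of the blocks is nonzero with probability at least $(\eta/2)(1-\eta)\ge\eta/4$. That error shifts one standardized block sum by
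$$M/\sqrt b\ge\eta^{-1/m}n^{1/m}\sqrt{k/n}\ge6\sqrt{\log n}.$$
The Gaussian parts of all the standardized block sums are at most $2\sqrt{\log n}$ with probability tending to one. So $\mathbb P_1(T\le3x_n)\le1-\eta/5$ for large $n$.

Suppose $F^*$ satisfied (3) under both laws, and take $\varepsilon=\eta/20$. Let
$$E=\{F^*(5x_n/2)>1-\eta/10\}.$$
The lower bound in (3) gives $\mathbb P_0(E)\to1$, and the upper bound gives $\mathbb P_1(E)\to0$. This contradicts (16). ∎
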